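\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\kk}{\|\kappa\|_\infty}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title{Selection of the minimal quasi-stationary distribution by the
Fleming-Viot process: sharp rate, and selection without Lyapunov function}
\author{Claude}
\date{Autonomous unpublished manuscript}
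\maketitle

\begin{abstract}
We study the stationary Fleming-Viot process with soft killing on non-compact
state spaces. Under a Lyapunov condition of rate $\lambda_1$, its empirical
measure approaches the minimal quasi-stationary distribution, of decay rate
$\lambda_0$, at speed $N^{-\min(1/2,\,1-\lambda_0/\lambda_1)}$. The estimate
has a time-uniform version, and the exponent cannot be improved. On countable
spaces we also prove selection without any Lyapunov function. This covers every
birth and death process that has a quasi-stationary distribution, in particular
the random walk with drift, and every subcritical Galton-Watson process.
\end{abstract}

\section{Introduction}

Consider a c\`adl\`ag strong Markov process $X$ on a Polish space $E$ and a
bounded measurable function $\kappa:E\to\R_+$. We write $Y$ for the process $X$
killed at rate $\kappa$, and $\tau_\partial$ for its lifetime. For $\mu$ in the
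set $\cM_1(E)$ of probability measures on $E$, put
\[
P_tf(x)=\E_x\Big[f(X_t)\,e^{-\int_0^t\kappa(X_s)ds}\Big],\qquad
\Phi_t(\mu)=\frac{\mu P_t}{\mu P_t\one}=\P_\mu(Y_t\in\cdot\mid t<\tau_\partial).
\]
A \emph{quasi-stationary distribution} (QSD) is a fixed point $\nu$ of the flow
$\Phi$. It satisfies $\nu P_t=e^{-\lambda t}\nu$, where $\lambda=\nu(\kappa)$ is
its \emph{rate}. There are often infinitely many QSDs, and one with the largest
rate is called \emph{minimal}. In the settings below, the Yaglom limit
$\lim_t\Phi_t(\delta_x)$ is a minimal QSD whenever it exists.

The Fleming-Viot process $\bX_t=(X^1_t,\ldots,X^N_t)$, $N\ge2$, is built as
follows.
\begin{itemize}
\item[-] Each particle moves as an independent copy of $X$ and carries a Poisson
clock of rate $\kk$.
\item[-] When its clock rings, a particle located at $x$ is killed with
probability $\kappa(x)/\kk$.
\item[-] A killed particle is at once reborn at the position of one of the
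$N-1$ others, chosen uniformly.
\end{itemize}
Let $J_t$ be the number of rebirths in $[0,t]$ and
$\mu^N_t=\frac1N\sum_i\delta_{X^i_t}$. When $\bX$ has a unique stationary law
$M^N$, we denote by $\cX^N$ the empirical measure of a configuration with law
$M^N$. The \emph{selection principle} is the statement that $\cX^N$ converges to
the minimal QSD as $N\to\infty$.

\medskip
This system goes back to \cite{BHM}, and to \cite{FM} on countable spaces. In
the presence of several QSDs, selection was proved in \cite{AFGJ} for
Galton-Watson processes with exponential moments, and in \cite{V15} for birth
and death processes with a suitable Lyapunov function. The general result is
that of Champagnat and Villemonais \cite[Theorem~2.3]{CV}. If the generator $L$
of $X$ satisfies $LV\le-\lambda_1V+C$ with $\lambda_1>\kk$, and if some local
conditions hold, then
\begin{equation}\label{eq:old}
\E|\cX^N(f)-\nu(f)|\le C\|f\|_\infty N^{-\gamma/(2(\kk+\gamma))},
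\end{equation}
where $\gamma$ is the exponential rate of convergence of $\Phi_t$ to the minimal
QSD $\nu$. A polynomial rate for Bellman-Harris processes is obtained in
\cite{AGZ}.

Time-uniform bounds of order $N^{-1/2}$ are known when the semigroup mixes
uniformly in the initial condition \cite{Rou,CC,JR}, and for Brownian particles
in bounded domains (see \cite{CCJS} and the references there). Journel and
Rousset \cite{JR} list sharp estimates outside the uniform case as an open
problem. In discrete time, the asymptotic variance is bounded in \cite{Wh} under
multiplicative drift conditions.

In another direction, Tough \cite{Tough} proved selection for Brownian motion
with constant drift on the half-line, where the Lyapunov method fails. For the
random walk with drift, Mari\'c \cite{Mar} gave numerical evidence and Asselah
and Thai \cite{AT} proved ergodicity for large $N$. Selection for this walk is
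left open in the arXiv version of \cite{Tough}, and we know of no later proof.

\medskip
We improve \eqref{eq:old} in two ways. First, under a weaker assumption than
that of \cite{CV}, we obtain the exponent $\min(1/2,1-\lambda_0/\lambda_1)$,
where $\lambda_0$ is the rate of $\nu$, and we show that it is optimal. The
usual Monte Carlo speed thus holds when $\lambda_1\ge2\lambda_0$ and can fail
otherwise. Second, on countable spaces we prove selection with no Lyapunov
function, for three broad classes of chains.

Several ingredients come from earlier work. The unbiased weight $(1-1/N)^{J_t}$
is used in \cite{V14,CDGR}, and a linear martingale decomposition like ours
in~\cite{Rou}. The plan of bounding the rebirth rate from below and then
identifying the limit points is Tough's \cite{Tough}; see also \cite{BT}. The
use of Bernstein's theorem for solutions defined at all negative times comes
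from the theory of the heat equation \cite{LZ}.

Section~\ref{sec:main} contains the statements, Section~\ref{sec:ex} the
examples and Section~\ref{sec:proofs} the proofs.

\section{Main results}\label{sec:main}

We use the norm $\|\sigma\|_{TV}=\sup_{|f|\le1}|\sigma(f)|$. Our first
assumption involves the worst-case decay rate of the survival probability,
\[
\lambda_*:=\inf_{t>0}\Big(-\frac1t\log\inf_{x\in E}P_t\one(x)\Big)\le\kk .
\]

\noindent\textbf{Assumption L.} There are a measurable $V:E\to[1,\infty)$ and
constants $\lambda_1>\lambda_*$ and $C_1$ with the following properties.
\begin{itemize}
\item[(L1)] $P_tV\le e^{-\lambda_1t}V+C_1$ for all $t\ge0$.
\item[(L2)] For each level set $K=\{V\le R\}$ there are $t_K,c_K>0$ and
$\pi_K\in\cM_1(E)$ such that $P_{t_K}(x,\cdot)\ge c_K\pi_K$ for all $x\in K$.
Moreover $\sup_{t\ge0}\sup_{x,y\in K}P_t\one(x)/P_t\one(y)<\infty$.
\end{itemize}

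Let $\cL=L-\kappa$ be the generator of $Y$. By Dynkin's formula and Fatou's
lemma, (L1) follows from $\cL V\le-\lambda_1V+C$. Assumption~H of \cite{CV}
requires $LV\le-\lambda_1V+C$ with $\lambda_1>\kk$, relatively compact level
sets, and the two properties in (L2) on compact sets. It therefore implies
Assumption~L, with the same $V$ and $\lambda_1$.

\begin{rem}
Assumption~L is strictly weaker. For instance, a drift condition
$LV\le-\lambda V+C$ with $\lambda>\sup\kappa-\inf\kappa$ gives (L1) with
$\lambda_1=\lambda+\inf\kappa>\lambda_*$. This case is excluded from the
particle results of \cite{CV} (see Remark~1 there).

Suppose also that (L2) holds and that $\kappa$ vanishes outside a closed set on
which $V$ is bounded. The strong Markov property at the entrance time of this
set gives $\inf_EP_t\one\ge c\,P_t\one(x_0)$ for any fixed $x_0$. Then
$\lambda_1$ only has to exceed the decay rate of $\P_{x_0}(t<\tau_\partial)$,
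whatever the size of $\kappa$.
\end{rem}

The first statement is a routine consequence of \cite{CV23}. It fixes the
notation.

\begin{prop}\label{prop:qsd}
Under Assumption~L, there are a QSD $\nu$ with $\nu(V)<\infty$ and rate
$\lambda_0\le\lambda_*$, and constants $c,\gamma>0$, such that
\begin{equation}\label{eq:conv}
\|\Phi_t(\mu)-\nu\|_{TV}\le c\,\mu(V)e^{-\gamma t},\qquad t\ge0,\ \mu\in\cM_1(E).
\end{equation}
\end{prop}

\begin{thm}\label{thm:erg}
Under Assumption~L, there is $N_0$ such that, for $N\ge N_0$, the process $\bX$
has a unique stationary law $M^N$. From any initial configuration, the law of
$\bX_t$ converges to $M^N$ exponentially fast in total variation. Moreover
$\sup_{N\ge N_0}\E[\cX^N(V)^{1/2}]<\infty$.
\end{thm}

The next theorem is our main quantitative result.

\begin{thm}\label{thm:rate}
Suppose that Assumption~L holds. Let $\gamma>0$ be any number for which
\eqref{eq:conv} holds with some $c$, and set
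\[
\bar\lambda=\max(\lambda_1,\lambda_0+\gamma),\qquad
\alpha=\min\Big(\frac12,\ 1-\frac{\lambda_0}{\bar\lambda}\Big).
\]
There is a constant $C$ such that, for all $N\ge N_0$ and all bounded
measurable $f$,
\begin{equation}\label{eq:stat}
\E|\cX^N(f)-\nu(f)|\le C\|f\|_\infty N^{-\alpha}.
\end{equation}
In addition, for each $R$ there is $C_R$ such that, for all $N\ge2$ and all
deterministic initial configurations with $\mu_0^N(V)\le R$,
\begin{equation}\label{eq:unif}
\sup_{t\ge0}\ \E\big|\mu^N_t(f)-\Phi_t(\mu^N_0)(f)\big|\le C_R\|f\|_\infty N^{-\alpha}.
\end{equation}
\end{thm}

Since $\lambda_0\le\kk$, we have $\alpha\ge\min(1/2,\gamma/(\kk+\gamma))$. So
$\alpha$ either equals $1/2$ or is at least twice the exponent in
\eqref{eq:old}. We also have $\alpha\ge\min(1/2,1-\lambda_0/\lambda_1)$, however
small $\gamma$ is. This last exponent is optimal, even under the assumption
of~\cite{CV}.

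\begin{thm}\label{thm:lower}
For every $r>1$ there is a killed process with $\lambda_0=1$ and $\kk=(1+r)/2$
that satisfies Assumption~H of \cite{CV} for every $\lambda_1\in(\kk,r)$, and
for which, for some $c>0$ and all large $N$,
\[
\sup_{\|f\|_\infty\le1}\E|\cX^N(f)-\nu(f)|\ge c\,N^{-\min(1/2,\,1-1/r)}.
\]
\end{thm}

To see optimality, fix the ratio $\lambda_1/\lambda_0$ and let $r$ decrease to
it. The slow speed is caused by a single distant particle, which leaves about
$N^{1/r}$ descendants before any of them can be killed.

\medskip
We now drop the Lyapunov function. Here $x\to\infty$ means that $x$ leaves every
finite set.

\medskip
\noindent\textbf{Assumption R.} The space $E$ is countably infinite and $X$ is an
irreducible non-explosive chain. Moreover:
\begin{itemize}
\item[(R1)] $\P_x(\tau_\partial\le t)\to0$ as $x\to\infty$, for every $t>0$;
\item[(R2)] $\E_x[e^{\varepsilon\tau_\partial}]<\infty$ for some $x\in E$ and
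$\varepsilon>0$.
\end{itemize}

This is the classical framework of \cite{FKMP}. Condition (R2) is necessary for
a QSD to exist, and under (R1) it is sufficient. We now write $\lambda_0$ for
Kingman's decay parameter \cite{King}, which satisfies
\begin{equation}\label{eq:king}
-\tfrac1t\log P_t(x,y)\xrightarrow[t\to\infty]{}\lambda_0,\qquad
P_t(x,y)\le C_{x,y}e^{-\lambda_0t},\qquad x,y\in E.
\end{equation}
Every QSD has rate at most $\lambda_0$, so a QSD of rate $\lambda_0$ is minimal.

\begin{thm}\label{thm:tight}
Under Assumption~R, the chain $\bX$ is positive recurrent for every $N\ge2$. The
laws of the $\cX^N$ are relatively compact on $(\cM_1(E),\|\cdot\|_{TV})$, their
limit points are invariant under $\Phi$, and $\E[\cX^N(\kappa)]\to\lambda_0$.
\end{thm}

We write $\succeq$ for the stochastic order on $\N=\{1,2,\ldots\}$.

\begin{thm}\label{thm:select}
Suppose that Assumption~R and one of the following conditions hold.
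\begin{itemize}
\item[(a)] $Y$ is $\lambda_0$-recurrent, that is,
$\int_0^\infty e^{\lambda_0t}P_t(y,y)\,dt=\infty$ for all $y\in E$.
\item[(b)] The total jump rates of $X$ are bounded, and $Y$ has at most one QSD
of rate $\lambda_0$.
\item[(c)] $E=\N$, the function $P_1\one$ is strictly increasing, and
$\Phi_t(\delta_x)\succeq\Phi_t(\delta_1)$ for all $x$ and $t$.
\end{itemize}
Then $Y$ has exactly one QSD $\nu$ of rate $\lambda_0$, and
$\E\|\cX^N-\nu\|_{TV}\to0$ as $N\to\infty$.
\end{thm}

\begin{rem}
If uniqueness is dropped from (b), the proof still shows that every limit point
is carried by the QSDs of rate $\lambda_0$. Theorem~\ref{thm:select} gives no
speed of convergence, and we make no claim about selection under Assumption~R
alone.
\end{rem}

\section{Examples}\label{sec:ex}

For an irreducible chain, (L2) holds as soon as the level sets of $V$ are
finite. Indeed $P_1(x,y)>0$, and
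$P_t\one(x)\ge P_{t+1}\one(x)\ge P_1(x,y)P_t\one(y)$. In the examples below with
absorption at $0$, the chain $X$ is obtained by suppressing the jumps to $0$,
and $\kappa$ is the rate of these jumps.

\subsection{Birth and death processes}

Let $Y$ be a non-explosive birth and death process on $\N$, with positive birth
rates $b_x$ and death rates $d_x$, absorbed at $0$.

\begin{prop}
If $Y$ has a QSD, then $\E\|\cX^N-\nu\|_{TV}\to0$, where $\nu$ is its minimal
QSD.
\end{prop}

\begin{proof}
The existence of a QSD gives (R2). Under $\P_x$, the time $\tau_\partial$ is the
sum of the independent passage times from $y$ to $y-1$, for $y\le x$. The series
of all these passage times is either a.s.\ infinite or a.s.\ finite.

If it is infinite, (R1) holds, and we check (c). The distribution function of
$\tau_\partial$ under $\P_x$ has the positive density $d_1P_t(x,1)$. Adding one
passage time therefore strictly increases $\P_x(\tau_\partial>1)$. By
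\cite{KM}, $P_t(1,y)P_t(x,y')\ge P_t(1,y')P_t(x,y)$ for $y<y'$, which implies
$\Phi_t(\delta_x)\succeq\Phi_t(\delta_1)$. Theorem~\ref{thm:select} applies.

If it is finite, then $\sup_x\P_x(\tau_\partial>t)<1$ for some $t$, so
$\sup_x\E_x\tau_\partial<\infty$. Put $m_1=1$, $m_{y+1}=m_yb_y/d_{y+1}$ and
$s(x)=\sum_{y\le x}1/(d_ym_y)$. Then $\cL s=0$, and $s(x)\to\infty$ because
absorption is certain. The Green function of $Y$ is $s(x\wedge y)m_y$, so
$\sum_ys(y)m_y<\infty$. Given $\lambda_1>d_1$, choose $n$ with
$2\lambda_1\sum_{y>n}s(y)m_y\le1$ and set
\[
U(x)=s(x)+2\lambda_1\sum_{y>n}s(x\wedge y)\,m_y\,s(y).
\]
Then $s\le U\le2s$ and $\cL U=-2\lambda_1s\one_{\{x>n\}}\le-\lambda_1U+C$. Thus
Assumption~L holds with $V=d_1U$. Theorem~\ref{thm:rate} and Scheff\'e's lemma
conclude the proof.
\end{proof}

For the random walk with constant rates $b<d$, this proves the selection
conjectured in \cite{Mar}. The limit is
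$\nu(x)=(1-\sqrt{b/d})^2\,x\,(b/d)^{(x-1)/2}$.

\subsection{Chains without large downward jumps}

Let $Y$ be an irreducible chain on $\N$ with bounded total rates, absorbed at
$0$. Assume that its downward jumps have size one; its upward jumps are
arbitrary. If $Y$ has a QSD, then the selection principle holds.

Indeed, absorption from $x$ needs at least $x$ jumps, which gives (R1). The
equation $\nu\cL(y)=-\lambda_0\nu(y)$ determines $\nu(y+1)$ from
$\nu(1),\ldots,\nu(y)$. There is thus at most one QSD of rate $\lambda_0$, and
(b) applies.

\subsection{Galton-Watson processes}

Let $Y$ be a continuous time Galton-Watson process with $d$ types and finite
offspring means, irreducible on $E=\Z_+^d\setminus\{0\}$. We assume that it is
subcritical. There are then $\lambda>0$ and $v\in(0,\infty)^d$ such that
$h(x)=\langle v,x\rangle$ satisfies $\cL h=-\lambda h$ and
$P_th=e^{-\lambda t}h$.

\begin{prop}
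{\rm(i)} If $d=1$, then $\E\|\cX^N-\nu\|_{TV}\to0$, where $\nu$ is the Yaglom
limit.

{\rm(ii)} For any $d$, if the offspring laws have a moment of order $a\in(1,2]$,
then \eqref{eq:stat} and \eqref{eq:unif} hold with $\alpha=1-1/a$.
\end{prop}

In particular, finite variance gives the speed $N^{-1/2}$. For one type with
offspring law $p$ of mean $m$, \cite{CV} needs a moment of order larger than
$p(0)/(1-m)$. That order diverges near criticality.

\begin{proof}
(i) The bound $P_t\one\le Ce^{-\lambda t}h$ gives (R2). The identity
$\P_x(\tau_\partial\le t)=\P_1(\tau_\partial\le t)^x$ gives (R1) and the strict
monotonicity of $P_1\one$. Conditionally on survival at time $t$, the progeny of
the first ancestor that has living descendants has law $\Phi_t(\delta_1)$. So
(c) holds.

(ii) For $u\ge0$ and $u+z\ge0$ we have $(u+z)^a\le u^a+au^{a-1}z+2|z|^a$. Hence
$\cL h^a\le-a\lambda h^a+Ch$. With $D=C/((a-1)\lambda)$, this reads
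\[
\cL(h^a-Dh)\le-a\lambda(h^a-Dh).
\]
So (L1) holds with $\lambda_1=a\lambda$ and $V=h^a-Dh+D'$, for $D'$ large. The
same inequality gives
$P_th^a\le e^{-a\lambda t}h^a+De^{-\lambda t}h\le Ce^{-\lambda t}h^a$.
H\"older's inequality $P_th\le(P_th^a)^{1/a}(P_t\one)^{1-1/a}$ then yields
$\inf_EP_t\one\ge ce^{-\lambda t}$. Therefore
$\lambda_0\le\lambda_*\le\lambda=\lambda_1/a$, and Theorem~\ref{thm:rate}
applies.
\end{proof}

\subsection{Multi-dimensional birth and death processes and diffusions}

Theorem~\ref{thm:rate} applies to all the examples of \cite{CV}, and gives
$\alpha=1/2$ whenever $\lambda_1$ can be taken arbitrarily large. This is so for
the multi-dimensional birth and death processes of \cite[Section~3.1]{CV}. It is
also so for the diffusions of \cite[Section~3.4]{CV} whose drift satisfies
$\langle b(x),x\rangle/|x|\to-\infty$. An example is the Ornstein-Uhlenbeck
process with an arbitrary bounded killing rate.

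\section{Proofs}\label{sec:proofs}

We set $\rho=1-1/N$. Constants $C,c$ may change from line to line. They do not
depend on $N$, except in Step~2 of Section~\ref{sec:tight}, where $N$ is fixed.

\subsection{Estimates in finite time}

The following lemma holds without Assumption L or R. Part (i), and part (ii) for
$p=2$ with $\|f\|_\infty^2$ on the right, are known \cite{V14,CDGR}. We need the
weighted form, so we give a proof.

\begin{lem}\label{lem:step}
Start $\bX$ from a deterministic configuration with empirical measure $\mu$. Let
$f$ be bounded and measurable, $p\in[1,2]$ and $t\le T$. With $C$ depending only
on $T$ and $\kk$, we have:
\begin{itemize}
\item[(i)] $\E[\rho^{J_t}\mu^N_t(f)]=\mu P_tf$, and this extends to all $f\ge0$;
\item[(ii)] $\E|\rho^{J_t}\mu^N_t(f)-\mu P_tf|^p\le CN^{1-p}\,\mu P_t(|f|^p)$;
\item[(iii)] $\E|\mu^N_t(f)-\Phi_t(\mu)(f)|\le C\|f\|_\infty N^{-1/2}$ and
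$\E|\rho^{-J_t}-1/\mu P_t\one|\le CN^{-1/2}$.
\end{itemize}
\end{lem}

\begin{proof}
Put $u_s=P_{t-s}f$. For independent copies of $X$ and a set $I$ of indices, the
Feynman-Kac formula shows that $G_s=\prod_{i\in I}u_s(X^i_s)$ is the sum of a
martingale and of $\int_0^s\sum_{i\in I}\kappa(X^i_r)G_r\,dr$. The particle
system is obtained by adding jumps of bounded intensity. Let $H_s(\bx)$ be a sum
of such products, and $H_s^{-i}$ the sum of those that do not involve the index
$i$. For $w\in(0,1]$ we obtain, in integrated form,
\begin{equation}\label{eq:dynkin}
\frac{d}{ds}\E[w^{J_s}H_s(\bX_s)]=\E\Big[w^{J_s}\sum_i\kappa(X_s^i)
\Big(\frac{w}{N-1}\sum_{j\ne i}H_s(\bX_s^{i\to j})-H_s^{-i}(\bX_s)\Big)\Big],
\end{equation}
where $\bx^{i\to j}$ is $\bx$ with $x_i$ replaced by $x_j$.

Take first $H=S:=\sum_iu_s(x_i)$ and $w=\rho$. The average over $j$ of
$S(\bx^{i\to j})$ is $\frac N{N-1}S^{-i}$. The inner bracket vanishes, which
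proves (i).

Next put $D=\sum_iu_s(x_i)^2$ and take $H=U:=S^2-D=\sum_{i\ne j}u_s(x_i)u_s(x_j)$
and $w=\rho^2$. The average over $j$ of $U(\bx^{i\to j})$ is
\[
U^{-i}+\frac{2}{N-1}(S^{-i})^2=\frac{N+1}{N-1}U^{-i}+\frac2{N-1}D^{-i}.
\]
The inner bracket thus equals $N^{-2}(2(N-1)D^{-i}-U^{-i})$. This is at most
$2D/N$, because $-U^{-i}\le D^{-i}\le D$. By (i) and
$u_s^2\le P_{t-s}(f^2)$, the right-hand side of \eqref{eq:dynkin} is at most
\[
2\kk N\,\E[\rho^{J_s}\mu^N_s(u_s^2)]\le2\kk N\,\mu P_t(f^2).
\]
Now $U_0\le N^2(\mu P_tf)^2$ and $N^2\mu_t^N(f)^2=U_t+N\mu^N_t(f^2)$. Hence
\[
\mathrm{Var}\big(\rho^{J_t}\mu^N_t(f)\big)\le\frac{1+2\kk t}{N}\,\mu P_t(f^2).
\]
The linear map $f\mapsto\rho^{J_t}\mu^N_t(f)-\mu P_tf$, from $L^q(\mu P_t)$ to
$L^q(\P)$, therefore has norm at most $CN^{-1/2}$ for $q=2$. By (i), its norm is
at most $2$ for $q=1$. The Riesz-Thorin theorem gives (ii).

Finally put $\xi=\rho^{J_t}$ and $m=\mu P_t\one\ge e^{-\kk t}$. The first bound
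in (iii) follows from (ii) and the identity
\[
m\big(\mu^N_t(f)-\Phi_t(\mu)(f)\big)=(m-\xi)\mu^N_t(f)+\big(\xi\mu^N_t(f)-\mu P_tf\big).
\]
Since $J_t$ is bounded by a Poisson variable of mean $N\kk t$, we have
$\E\xi^{-2}\le e^{6\kk t}$. The second bound follows from (ii), Cauchy-Schwarz
and $|1/\xi-1/m|=|\xi-m|/(m\xi)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:qsd}}\label{sec:qsd}

As $\lambda_1>\lambda_*$, there are $T>0$ and $\lambda'<\lambda_1$ with
$P_T\one\ge e^{-\lambda'T}$. A linear change of time multiplies all rates by the
same factor and does not change $\alpha$. In
Sections~\ref{sec:qsd}--\ref{sec:rate} we may thus assume that $T=1$:
\begin{equation}\label{eq:unit}
P_1\one\ge e^{-\lambda'},\qquad\lambda'<\lambda_1.
\end{equation}

We use the case $\varphi_2=\one$ of \cite[Theorem~2.1]{CV23}, which reads as
follows. Let $V\ge1$ be bounded on a set $K$, and suppose that:
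\begin{itemize}
\item[(E1)] $P_{n_1}(x,\cdot)\ge c\pi$ on $K$, for some integer $n_1$, some
$c>0$ and some probability measure $\pi$ on $K$;
\item[(E2)] $P_1V\le\theta_1V+C\one_K$ and $P_1\one\ge\theta_2$, with
$0<\theta_1<\theta_2$;
\item[(E3)] $\sup_n\sup_{x,y\in K}P_n\one(x)/P_n\one(y)<\infty$;
\item[(E4)] for each $x\in K$, $P_n(x,K)>0$ for all large $n$.
\end{itemize}
Then $\Phi_1$ has a fixed point $\nu$ with $\nu(V)<\infty$, and there is
$\gamma_0>0$ such that
\begin{equation}\label{eq:weighted}
|\Phi_n(\mu)-\nu|(V)\le C\mu(V)e^{-\gamma_0n},\qquad n\ge0.
\end{equation}

By (L1) and \eqref{eq:unit}, we have
$\Phi_n(\mu)(V)\le e^{(\lambda'-\lambda_1)n}\mu(V)+C_2$ for some $C_2$. It
follows that $\Phi_t(\mu)(V)\le C\mu(V)$ for all real $t\ge0$. Let
$K=\{V\le R\}$ with $R>C_2$. By Markov's inequality, there is a level set $K'$
with $\Phi_t(\delta_x)(K')\ge1/2$ for all $x\in K$ and $t\ge0$. By (L2),
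\[
P_t(x,\cdot)\ge\tfrac12e^{-\kk t}c_{K'}\pi_{K'},\qquad x\in K,\ t\ge t_{K'}.
\]
For every $y\in E$ we have $\Phi_n(\delta_y)(V)<R$ for large $n$, and then
$P_n(y,K)>0$. So $\pi_{K'}P_m(K)>0$ for some $m$. Consequently, there is a
probability measure $\pi$ on $K$ such that, for every large $t$,
\begin{equation}\label{eq:minor}
P_t(x,\cdot)\ge\varepsilon_t\pi\quad\text{for all }x\in K,\qquad\text{with }\varepsilon_t>0.
\end{equation}
This gives (E1) and (E4), and (E3) is part of (L2). If $R$ is large, (E2) holds
with $\theta_2=e^{-\lambda'}$ and a fixed
$\theta_1\in(e^{-\lambda_1},\theta_2)$.

Writing $\Phi_{n+s}=\Phi_n\circ\Phi_s$ with $s\in[0,1)$, we deduce
\eqref{eq:conv} from \eqref{eq:weighted}. Since
$\Phi_s(\nu)=\Phi_{n+s}(\nu)\to\nu$, the measure $\nu$ is a QSD. Finally,
$e^{-\lambda_0t}=\nu P_t\one\ge\inf_EP_t\one$ shows that
$\lambda_0\le\lambda_*$.\qed

\subsection{Proof of Theorem~\ref{thm:erg}}

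Set $F(\bx)=\big(\frac1N\sum_iV(x_i)\big)^{1/2}\ge1$, and let $\mu$ be the
empirical measure of $\bx$. The square root allows us to separate the two
factors in $\mu^N_1(V)=\rho^{J_1}\mu^N_1(V)\cdot\rho^{-J_1}$. By Cauchy-Schwarz,
Lemma~\ref{lem:step} and \eqref{eq:unit},
\[
\big(\E_\bx F(\bX_1)\big)^2\le\mu P_1V\cdot\E_\bx[\rho^{-J_1}]
\le\big(e^{-\lambda_1}F(\bx)^2+C_1\big)\big(e^{\lambda'}+CN^{-1/2}\big).
\]
Hence there are $N_0$, $\theta<1$ and $C_3$ such that, for $N\ge N_0$,
\begin{equation}\label{eq:drift}
\E_\bx F(\bX_n)\le\theta^nF(\bx)+C_3,\qquad n\ge1.
\end{equation}

Harris' theorem \cite{HM} states the following. Suppose that a Markov kernel
satisfies $\mathcal PF\le\theta F+C_3$ and is uniformly minorised on
$\{F\le r\}$ for some $r>2C_3/(1-\theta)$. Then it has a unique invariant law,
and its iterates converge to that law geometrically in total variation.

Fix such an $r$. The set $\{F\le r\}$ is contained in $K^N$ for a level set $K$
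of $V$. By considering paths without rebirth, we see that
$\P_\bx(\bX_n\in\cdot)\ge\bigotimes_iP_n(x_i,\cdot)$. So \eqref{eq:minor} gives
the minorisation for the kernel of $\bX_n$, when $n$ is large. By uniqueness,
the invariant law $M^N$ of this kernel is stationary in continuous time. The
total variation distance to $M^N$ is non-increasing in time, so it decays
exponentially. Finally, \eqref{eq:drift} gives $M^N(F)\le C_3$.\qed

\subsection{Proof of Theorem~\ref{thm:rate}}\label{sec:rate}

Put $Q_t=e^{\lambda_0t}P_t$ and $p=\min(2,\bar\lambda/\lambda_0)\in(1,2]$, with
$p=2$ if $\lambda_0=0$. Then $\alpha=1-1/p$ and $\lambda_0\le\bar\lambda/p$. We
assume that $\|f\|_\infty\le1$ and write $\bar f=f-\nu(f)$. We may also assume
that $N\ge N_0$, by enlarging $C_R$.

\medskip\noindent\textit{Step 1. Bounds on the semigroup.}
Let $\mu\in\cM_1(E)$ satisfy $\mu(V)\le R$. The ratio
$\mu Q_{n+1}\one/\mu Q_n\one=\Phi_n(\mu)(Q_1\one)$ is at least $e^{-\kk}$. By
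\eqref{eq:conv} and $\nu(Q_1\one)=1$, it equals $1+O(Re^{-\gamma n})$. So there
are constants $0<\underline z\le1\le\overline z$, depending only on $R$, with
\begin{equation}\label{eq:mass}
\underline z\le\mu Q_n\one\le\overline z,\qquad n\ge0.
\end{equation}
Set $\bar\mu=\overline z\,\big(\nu+\sum_n|\Phi_n(\mu)-\nu|\big)$. By
\eqref{eq:mass} and \eqref{eq:weighted},
\begin{equation}\label{eq:dom}
\mu Q_n\le\bar\mu\ \text{ for all }n\ge0,\qquad\bar\mu(V)\le C_R.
\end{equation}

We claim that
\begin{equation}\label{eq:key}
\sum_{n\ge0}|Q_n\bar f|\le CV^{1/p},\qquad\sup_{n\ge0}Q_n\one\le CV^{1/p}.
\end{equation}
Fix $x$ and consider $\mu=(1-V(x)^{-1})\nu+V(x)^{-1}\delta_x$. It satisfies
$\mu(V)\le\nu(V)+1$ and $\mu Q_n\bar f=Q_n\bar f(x)/V(x)$. Applying
\eqref{eq:conv} and \eqref{eq:mass} to $\mu$, we find
\begin{equation}\label{eq:lin}
|Q_n\bar f|\le Ce^{-\gamma n}V.
\end{equation}
Let $m=\lceil\bar\lambda^{-1}\log V(x)\rceil$. For $n\le m$, we use the trivial
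bound $|Q_n\bar f(x)|\le2e^{\lambda_0n}\le2e^{\bar\lambda n/p}$. For $n\ge m$, we
have
\[
|Q_n\bar f(x)|\le Ce^{\lambda_0m}e^{-\gamma(n-m)}.
\]
If $\bar\lambda=\lambda_0+\gamma$, this is \eqref{eq:lin} combined with
$V(x)\le e^{\bar\lambda m}$. If $\bar\lambda=\lambda_1$, it follows from
$|Q_n\bar f|\le Ce^{-\gamma(n-m)}Q_mV$ and from (L1), which gives
$P_mV(x)\le1+C_1$. Summing over $n$, we obtain
$\sum_n|Q_n\bar f(x)|\le Ce^{\bar\lambda m/p}\le CV(x)^{1/p}$.

The second bound in \eqref{eq:key} follows from the first, because
$Q_n\one=\one+\sum_{k<n}Q_k(Q_1\one-\one)$ and $\nu(Q_1\one-\one)=0$.

\medskip\noindent\textit{Step 2. The error over moderate times.}
Suppose that $\mu=\mu^N_0$ satisfies $\mu(V)\le R$. We prove that, for $n\ge1$,
\begin{equation}\label{eq:moderate}
\E|\mu^N_n(f)-\Phi_n(\mu)(f)|\le C_R\big(N^{-\alpha}+n^2N^{1-p}\big).
\end{equation}
Define $\Gamma_k=e^{\lambda_0k}\rho^{J_k}\mu^N_k$, $Z_k=\Gamma_k(\one)$ and
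$\sigma=\inf\{k\ge0:Z_k>2\overline z\}$. For bounded $g$, set
\[
M_n(g)=\sum_{k=1}^n\one_{\{k\le\sigma\}}
\big(\Gamma_k(Q_{n-k}g)-\Gamma_{k-1}(Q_{n-k+1}g)\big).
\]
On $\{\sigma\ge n\}$ we have $M_n(g)=\Gamma_n(g)-\mu Q_ng$.

The event $\{k\le\sigma\}$ is determined at time $k-1$, and it implies
$Z_{k-1}\le2\overline z$. By the Markov property and Lemma~\ref{lem:step}, the
terms of $M_n(g)$ are martingale differences. The $k$-th one has conditional
$p$-th moment at most
\[
CN^{1-p}\one_{\{k\le\sigma\}}Z_{k-1}^p\,\mu^N_{k-1}\big(Q_1|Q_{n-k}g|^p\big)
\le C_RN^{1-p}\,\Gamma_{k-1}\big(Q_1|Q_{n-k}g|^p\big).
\]
Recall that $\E|\sum_kd_k|^p\le2\sum_k\E|d_k|^p$ for martingale differences
\cite{vBE}. Since $\E\Gamma_{k-1}=\mu Q_{k-1}$, \eqref{eq:dom} gives
\[
\E|M_n(g)|^p\le C_RN^{1-p}\,\bar\mu\Big(\sum_{j<n}|Q_jg|^p\Big).
\]
Using \eqref{eq:key} and $\sum_j|a_j|^p\le(\sum_j|a_j|)^p$, we conclude that
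\begin{equation}\label{eq:mart}
\E|M_n(\bar f)|^p\le C_RN^{1-p},\qquad\E|M_n(\one)|^p\le C_R\,nN^{1-p}.
\end{equation}

Let $A$ be the event that $|M_k(\one)|\le\underline z/2$ for all $1\le k\le n$.
By \eqref{eq:mart} and a union bound, $\P(A^c)\le C_Rn^2N^{1-p}$. On $A$, if
$\sigma\ge k$ with $k\le n$, then
$Z_k=\mu Q_k\one+M_k(\one)\in[\underline z/2,3\overline z/2]$, and so
$\sigma\ge k+1$. By induction, $\sigma>n$ and $Z_n\ge\underline z/2$ on $A$.
Therefore, on $A$,
\[
\mu^N_n(f)-\Phi_n(\mu)(f)=\frac{M_n(\bar f)-\Phi_n(\mu)(\bar f)\,M_n(\one)}{Z_n}.
\]
By \eqref{eq:conv}, $|\Phi_n(\mu)(\bar f)|\le cRe^{-\gamma n}$, which absorbs
the factor $n$ in \eqref{eq:mart}. On $A^c$ the error is at most $2$. This
proves \eqref{eq:moderate}.

\medskip\noindent\textit{Step 3. Restarting the estimate.}
By \eqref{eq:drift}, there are $\eta>0$ and $R_0$, independent of $N$, such that
$\E_\bx F(\bX_1)\le e^{-\eta}F(\bx)$ outside $G=\{F^2\le R_0\}$. Since $F\ge1$,
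we obtain for all integers $k$ and $\ell$
\begin{equation}\label{eq:return}
\P(\bX_k,\ldots,\bX_{k+\ell}\notin G)\le e^{-\eta\ell}\,\E F(\bX_k)\le C_Re^{-\eta\ell}.
\end{equation}
Take $\ell=\lceil(\log N)/\min(\gamma,\eta)\rceil$. As $p-1>\alpha$, we have
$\ell^2N^{1-p}\le CN^{-\alpha}$. So \eqref{eq:moderate} gives the bound
$C_RN^{-\alpha}$ for all $n\le2\ell$.

If $n>2\ell$, let $k$ be the first integer in $[n-2\ell,n-\ell]$ with
$\bX_k\in G$. By \eqref{eq:return}, it exists except on an event of probability
at most $C_R/N$. The Markov property at $k$ and \eqref{eq:moderate}, applied
with $R_0$, give
\[
\E\big[|\mu^N_n(f)-\Phi_{n-k}(\mu^N_k)(f)|;\ k\text{ exists}\big]\le CN^{-\alpha}.
\]
By \eqref{eq:conv}, both $\Phi_{n-k}(\mu^N_k)(f)$ and $\Phi_n(\mu)(f)$ are within
$C_R/N$ of $\nu(f)$. This proves \eqref{eq:unif} at integer times.

\medskip\noindent\textit{Step 4. Conclusion.}
Let $t=n+s$ with $s\in[0,1)$. By Lemma~\ref{lem:step}(iii), replacing
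$\mu^N_t(f)$ with $\Phi_s(\mu^N_n)(f)$ costs $CN^{-1/2}$. For probability
measures $\mu'$ and $\mu''$,
\[
|\Phi_s(\mu')(f)-\Phi_s(\mu'')(f)|\le e^{\kk}
\big(|(\mu'-\mu'')(P_sf)|+|(\mu'-\mu'')(P_s\one)|\big).
\]
Taking $\mu'=\mu^N_n$ and $\mu''=\Phi_n(\mu)$, we deduce \eqref{eq:unif} from
Step~3. To obtain \eqref{eq:stat}, start all the particles at a fixed point of
$E$, let $t\to\infty$, and use Theorem~\ref{thm:erg} and \eqref{eq:conv}.\qed

\subsection{Proof of Theorem~\ref{thm:lower}}

\textit{Step 1. The process.}
Put $\kappa_0=(1+r)/2$ and $\beta=(r-1)^2/2$. On $E=[0,\infty)$, let $X$ decrease
at unit speed until it reaches $0$. It waits there for an exponential time of
rate $\beta$, and then jumps to an exponential position of parameter $r$. Let
$\kappa=\kappa_0\one_{\{0\}}$.

For $\lambda_1\in(\kappa_0,r)$, the function $V(x)=e^{\lambda_1x}$ satisfies
$LV=-\lambda_1V$ on $(0,\infty)$ and $LV(0)<\infty$. For $x\le R$ we have
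$\P_x(X_R=0)\ge e^{-\beta R}$ and
$P_t\one(0)\le P_t\one(x)\le e^{\kappa_0R}P_t\one(0)$. So Assumption~H of
\cite{CV} holds.

The function $h(x)=e^x$ satisfies $\cL h=-h$, because
$\beta/(r-1)-\kappa_0=-1$. As $V=h^{\lambda_1}$ with $\lambda_1>1$, the local
martingale $e^th(Y_t)\one_{\{t<\tau_\partial\}}$ is a martingale. Thus
$P_th=e^{-t}h$. Integrating against $\nu$ gives $\lambda_0=1$, whence
$\nu(\{0\})=1/\kappa_0\in(0,1)$. Also, $\nu$ has no atom in $(0,\infty)$, since
it is the limit in total variation of the measures $\Phi_t(\delta_0)$, which
have none.

\medskip\noindent\textit{Step 2. A distant particle.}
Let $\bX$ be stationary, let $N$ be large and put $t=(\log N)/r$. By
\eqref{eq:stat}, with probability at least $1/2$ there are at least
$N/(2\kappa_0)$ particles at $0$ at time $0$.

Consider, for each of them, the event that its clock does not ring during
$[0,1]$ and that it jumps beyond $t+1$ during this interval. These events are
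independent, and each has probability at least
$e^{-\kappa_0}(1-e^{-\beta})e^{-r(t+1)}=c/N$. So some particle lies in
$(t,\infty)$ at time $1$ with probability at least $c_0>0$, where $c_0$ does not
depend on $N$. By stationarity, the same is true at time $0$. Call the latter
event $\Omega_0$.

\medskip\noindent\textit{Step 3. Its descendants.}
On $\Omega_0$, colour one such particle red, and let each reborn particle take
the colour of its target. Up to time $t$, the red particles share one position
in $(0,\infty)$, and none of them is killed. When there are $i$ of them, each
rebirth adds one with probability $i/(N-1)$.

Drive the choices of targets by an independent uniform sequence. For
$1\le s\le N-1$, the red family then has at least $s$ members at time $t$ as
soon as $J_t\ge T_s$. Here $T_s$ is a sum of independent geometric variables
with parameters $i/(N-1)$, $1\le i<s$, and is independent of $\bX_0$. Its mean
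is at most $(N-1)(1+\log s)$ and its variance at most $2(N-1)^2$. Chebyshev's
inequality gives
\[
\P\big(\Omega_0,\ T_s\le(N-1)(3+\log s)\big)\ge c_0/2.
\]

On the other hand, $\E[\rho^{J_t}\mid\bX_0]=\mu^N_0P_t\one\le e^{-t}\mu^N_0(V)$.
By Markov's inequality and Theorem~\ref{thm:erg},
\[
\P(\rho^{J_t}>Ae^{-t})\le\E\min\big(1,\mu_0^N(V)/A\big)\le CA^{-1/2}.
\]
Fix $A\ge1$ such that this is at most $c_0/4$. Since $\log(1/\rho)\le1/(N-1)$,
the inequality $\rho^{J_t}\le Ae^{-t}$ implies $J_t\ge(N-1)(t-\log A)$.

Choose $s=\lfloor e^{t-3}/A\rfloor$. With probability at least $c_0/4$, the
measure $\mu^N_t$ then has an atom in $(0,\infty)$ of mass at least
$s/N\ge cN^{1/r-1}$. By stationarity, the same holds for $\cX^N$.

\medskip\noindent\textit{Step 4. Conclusion.}
Let $I_{n,j}=(j2^{-n},(j+1)2^{-n}]$ for $j\ge0$. Take
$f=\sum_j\epsilon_j\one_{I_{n,j}}$ with independent random signs $\epsilon_j$.
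Khintchine's inequality, followed by Fatou's lemma as $n\to\infty$, gives
\[
\sup_{\|f\|_\infty\le1}\E|\cX^N(f)-\nu(f)|\ge
c\,\E\Big[\Big(\sum_{x>0}\cX^N(\{x\})^2\Big)^{1/2}\Big].
\]
By Step~3, the right-hand side is at least $cN^{1/r-1}$. As there are at most
$N$ atoms, it is also at least $cN^{-1/2}\E[\cX^N((0,\infty))]$. This last
expectation tends to $1-1/\kappa_0>0$.\qed

\subsection{Proof of Theorem~\ref{thm:tight}}\label{sec:tight}

\textit{Step 1. The decay of the survival probability.}
We first show that
\begin{equation}\label{eq:decay}
e^{-\lambda_0t+o(t)}\le P_t\one(x)\le C_xe^{-\lambda_0t}.
\end{equation}
The lower bound follows from \eqref{eq:king}. By (R2) and irreducibility,
$P_t\one(x)\le C_xe^{-\varepsilon t}$ for every $x$. In particular
$\lambda_0\ge\varepsilon>0$.

Choose $\theta\in(e^{-\varepsilon},1)$. By (R1), $P_1\one\ge\theta$ outside a
finite set $K$. Hence $P_n\one(x)\le P_n(x,K)+\theta^{-1}P_{n+1}\one(x)$. When we
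iterate this inequality, the remainder $\theta^{-j}P_{n+j}\one(x)$ tends to $0$.
So $P_n\one(x)\le\sum_{j\ge0}\theta^{-j}P_{n+j}(x,K)$, and \eqref{eq:king} gives
the upper bound.

By Jensen's inequality, Lemma~\ref{lem:step}(i) and \eqref{eq:decay}, we deduce
as in \cite{Tough} that, for every configuration $\bx$,
\begin{equation}\label{eq:jensen}
\liminf_{t\to\infty}\frac{\E_\bx J_t}{t}\,\log(1/\rho)\ge\lambda_0 .
\end{equation}

\medskip\noindent\textit{Step 2. Positive recurrence.}
Fix $N\ge2$ and $T>0$. We claim that $\E_\bx J_T\le N^2$ for all $\bx$ outside a
finite subset of $E^N$. By symmetry, it is enough to let $x_1\to\infty$,
uniformly in the other coordinates.

Colour the first particle red and the others blue, and let each reborn particle
take the colour of its target. Apply Lemma~\ref{lem:step}(i) on
$E\times\{\text{red},\text{blue}\}$. Summing over the times $s\le T$ at which a
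red particle is killed, we get
\[
\E_\bx\sum_s\rho^{J_{s-}}=\int_0^TP_s\kappa(x_1)\,ds=\P_{x_1}(\tau_\partial\le T).
\]
Let $B$ be the event that there is such a time. Let $\mathcal N\ge J_T$ be the
Poisson number of clock rings in $[0,T]$. For every $j$,
\[
\P_\bx(B)\le\rho^{-j}\,\P_{x_1}(\tau_\partial\le T)+\P(\mathcal N>j).
\]
By (R1), $\P_\bx(B)\to0$, and so $\E_\bx[J_T\one_B]\le\E_\bx[\mathcal N\one_B]\to0$.

Until a red particle is killed, each rebirth creates a new red particle with
probability at least $1/(N-1)$. At most $N-1$ red particles can be created in
this period. Hence $\E_\bx[J_T\one_{B^c}]\le(N-1)^2$, and the claim follows.

The chain $\bX$ is irreducible and non-explosive. If it were not positive
recurrent, the probability that $\bX_{kT}$ lies in a given finite set would tend
to $0$ as $k\to\infty$. The claim would then give
$\limsup_n\E_\bx J_{nT}/(nT)\le N^2/T$. For large $T$, this contradicts
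\eqref{eq:jensen}.

\medskip\noindent\textit{Step 3. The mean rate of decay.}
Define $\psi(\mu)=-\log\mu P_1\one$. The function $\bx\mapsto\E_\bx J_1$ is
bounded. So \eqref{eq:jensen} and the convergence of $\bX$ to equilibrium give
$\E_{M^N}[-\log\rho^{J_1}]\ge\lambda_0$. We have
$|\log\xi-\log m|\le|1/\xi-1/m|$ for $\xi,m\in(0,1]$. Lemma~\ref{lem:step}(iii)
therefore yields
\begin{equation}\label{eq:psi}
\E\,\psi(\cX^N)\ge\lambda_0-CN^{-1/2}.
\end{equation}

\medskip\noindent\textit{Step 4. No mass is lost.}
Let $\mathcal S$ be the compact metrisable space of sub-probability measures on
$E$, with the topology of pointwise convergence. By (R1), the function
$g_t=\one-P_t\one$ vanishes at infinity. So does $P_t(\cdot,y)$, since
$g_{t+1}\ge P_t(\cdot,y)g_1(y)$ and $g_1(y)>0$. Hence
\[
\Phi_t(\mu)=\frac{\mu P_t}{1-\mu(g_t)},\qquad\psi(\mu)=-\log\big(1-\mu(g_1)\big)
\]
are continuous extensions of $\Phi_t$ and $\psi$ to $\mathcal S$, and
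$0\le\psi\le\kk$. From $g_{t+s}=g_t+P_tg_s$, we see that $\Phi$ is still a
semigroup and that
\[
\frac1n\sum_{k<n}\psi(\Phi_k(\mu))=-\frac1n\log\big(1-\mu(E)+\mu P_n\one\big).
\]
The right-hand side tends to $0$ if $\mu(E)<1$. By \eqref{eq:decay}, its upper
limit is at most $\lambda_0$ if $\mu(E)=1$.

Let $\Pi$ be a limit point of the laws of $\cX^N$ on $\mathcal S$. By
stationarity, Lemma~\ref{lem:step}(iii) and the continuity of $\Phi_t$, the law
$\Pi$ is invariant under every $\Phi_t$. Integrate the last display against
$\Pi$. Fatou's lemma for bounded functions and \eqref{eq:psi} give
\[
\lambda_0\le\int\psi\,d\Pi\le\lambda_0\,\Pi(\cM_1(E)).
\]
As $\lambda_0>0$, we conclude that
\begin{equation}\label{eq:Pi}
\Pi(\cM_1(E))=1,\qquad\int\psi\,d\Pi=\lambda_0.
\end{equation}

On $\cM_1(E)$, pointwise convergence is equivalent to convergence in total
variation. This proves the relative compactness. Finally, we have
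$\psi(\mu)=\int_0^1\Phi_s(\mu)(\kappa)\,ds$ on $\cM_1(E)$. So every limit point
satisfies $\int\mu(\kappa)\,\Pi(d\mu)=\lambda_0$, and therefore
$\E[\cX^N(\kappa)]\to\lambda_0$.\qed

\subsection{Proof of Theorem~\ref{thm:select}}

Let $\Pi$ be a limit point as above. It is enough to show that $\Pi$ is carried
by QSDs of rate $\lambda_0$ and that there is at most one such QSD. By
invariance and irreducibility, $\Pi$-almost every $\mu$ charges every point.

\medskip\noindent\textit{Case (a).}
Fix $y\in E$ and set $R_k(\mu)=e^{\lambda_0k}\mu P_k(y)/\mu(y)$. With
$\phi(\mu)=\log\mu(y)$, we have
\[
\log R_k=\lambda_0k-\sum_{j<k}\psi\circ\Phi_j+(\phi\circ\Phi_k-\phi).
\]
The last term is at least $\log P_k(y,y)$. This remains true when $\phi$ is
replaced by the bounded function $\max(\phi,-M)$, and the term then has integral
zero. Letting $M\to\infty$, Fatou's lemma and \eqref{eq:Pi} give
$\int\log R_k\,d\Pi\le0$. By Jensen's inequality, $\int R_k^{-1}d\Pi\ge1$.

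Let $f_k$ be the probability that the skeleton $(Y_n)$, started at $y$, first
returns to $y$ at time $k$. The last visit to $y$ before time $n$ gives
$\mu P_n(y)\ge\sum_{k=1}^n\mu P_{n-k}(y)f_k$. This can be written as
\[
1\ge\sum_{k=1}^n\frac{e^{\lambda_0k}f_k}{R_k(\Phi_{n-k}(\mu))}.
\]
Integrating and letting $n\to\infty$, we get
$1\ge\sum_ke^{\lambda_0k}f_k\int R_k^{-1}d\Pi$.

We have $P_{n+1}(y,y)\ge c\,P_t(y,y)$ for $t\in[n,n+1]$, so (a) implies
$\sum_ne^{\lambda_0n}P_n(y,y)=\infty$. By the renewal equation,
$\sum_ke^{\lambda_0k}f_k\ge1$. Since $f_1>0$, it follows that
$\int R_1^{-1}d\Pi=1$. Hence
\[
\int\big(R_1^{-1}-1+\log R_1\big)\,d\Pi\le0 .
\]
The integrand is non-negative and vanishes only where $R_1=1$. As $y$ is
arbitrary, $\mu P_1=e^{-\lambda_0}\mu$ for $\Pi$-almost every $\mu$.

The matrix $P_1$ is irreducible and $e^{\lambda_0}$-recurrent. By \cite{VJ}, this
equation then has only one non-negative solution, up to a constant factor. So
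$\Pi=\delta_\nu$, where $\nu$ is the only probability solution. It is a QSD
because $\Pi$ is invariant under every $\Phi_t$.

\medskip\noindent\textit{Case (b).}
For $q$ large enough, $e^{qt}P_t=e^{tA}$, where $A$ is a non-negative matrix with
bounded row sums. Since $\Pi$ is invariant, there is a stationary sequence
$(\mu_n)_{n\in\Z}$ with marginal law $\Pi$ and $\mu_{n+1}=\Phi_1(\mu_n)$. Define
$c_n>0$ by $c_0=1$ and $c_{n+1}=c_n\,\mu_nP_1\one$. The formula
\[
m_t=c_n\,\mu_nP_{t-n},\qquad n\le t,
\]
does not depend on $n$. It defines $m_t$ for all $t\in\R$.

Fix $y$ and put $w(t)=e^{qt}m_t(y)>0$. Then $w^{(k)}(t)=e^{qt}m_tA^k(y)\ge0$ for
all $k$ and all $t\in\R$. So, for each $T$, the function $t\mapsto w(T-t)$ is
completely monotone on $(0,\infty)$. By Bernstein's theorem, it is the Laplace
transform of a positive measure. By H\"older's inequality, $\log w$ is therefore
convex on $\R$.

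In particular, the sequence $w(n+1)/w(n)=e^q\mu_nP_1(y)/\mu_n(y)$ is
non-decreasing. It is also stationary, so it is almost surely constant in $n$. A
convex function that is affine on $\Z$ is affine. Hence, almost surely, there
are numbers $\lambda(y)$ such that
\[
\mu_0P_t(y)=e^{-\lambda(y)t}\mu_0(y),\qquad t\ge0,\ y\in E.
\]
The inequality $\mu_0P_{t+1}(y)\ge\mu_0P_t(y')P_1(y',y)$ shows that $\lambda(y)$
does not depend on $y$. Thus $\mu_0$ is a QSD, and its rate is
$\psi(\mu_0)\le\lambda_0$. By \eqref{eq:Pi}, this rate is almost surely equal to
$\lambda_0$. Uniqueness holds by assumption.

\medskip\noindent\textit{Case (c).}
For every $\mu\in\cM_1(\N)$, the measure $\Phi_t(\mu)$ is a mixture of the
$\Phi_t(\delta_x)$. So $\Phi_t(\mu)\succeq\Phi_t(\delta_1)$. Taking
$\mu=\Phi_s(\delta_1)$ shows that $t\mapsto\Phi_t(\delta_1)$ is non-decreasing.
By invariance, $\Pi$-almost every $\mu$ dominates all the $\Phi_n(\delta_1)$.
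Therefore $\Phi_t(\delta_1)$ converges to a probability measure $\nu$, and
$\mu\succeq\nu$ for $\Pi$-almost every $\mu$.

By continuity of the flow, $\nu$ is a QSD. Its rate is
$\lim_n\log\big(P_n\one(1)/P_{n+1}\one(1)\big)$, which equals $\lambda_0$ by
\eqref{eq:decay}. Since $P_1\one$ is strictly increasing, $\mu\succeq\nu$ implies
$\psi(\mu)\le\psi(\nu)=\lambda_0$, with equality only if $\mu=\nu$. By
\eqref{eq:Pi}, $\Pi=\delta_\nu$. Finally, any QSD $\mu$ satisfies
$\mu=\Phi_t(\mu)\succeq\Phi_t(\delta_1)$, and hence $\mu\succeq\nu$. So $\nu$ is
the only QSD of rate $\lambda_0$.\qed

\end{document}
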